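# Modular flavored dark matter with a rigid vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The driving fields of a supersymmetric modular flavor model can both align the flavons and supply dark matter (DM). The existing realization uses eight flavor parameters, leaves the modulus undetermined, and obtains its alignment by adjusting couplings. We show that its soft masses also remove the flavor-breaking vacuum. We then construct a modular $A_4$ model whose $F$-terms fix the modulus and all flavon directions independently of the couplings. The vacuum is unique up to symmetries, has $j(\tau)=(21/2)^3$, and breaks CP. Five real parameters describe all lepton masses and mixings. Once the measured masses fix them, the model gives normal ordering with $\sin^2\theta_{12}=0.301$, $\sin^2\theta_{13}=0.0223$, $\sin^2\theta_{23}=0.549$ and $\cos\delta=-0.51$, in agreement with the December 2026 global fits. The lightest fermion of the flavor sector is the DM. Its vacuum survives small soft terms, and we derive its freeze-in abundance in closed form.

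## 1 Introduction

The Standard Model accommodates the lepton masses and mixings without explaining them. Discrete flavor symmetries relate them to the vacuum expectation values (VEVs) of flavons, which in supersymmetric theories are aligned by driving fields [1]. The fermionic partners of the flavons can be DM [2,3]. Modular flavor symmetries go further by making the couplings modular forms of a modulus $\tau$ [4,5].

Baur, Chen, Knapp-Pérez and Ramos-Sánchez combined these ideas [6]. Their modular $A_4$ model fits the leptons with eight real parameters and produces DM by freeze-in, but it leaves three difficulties. First, $\tau$ and the flavon direction are fitted, and four couplings are then adjusted to reproduce that direction. Second, its best fit has inverted ordering, which global fits including the JUNO data [7] disfavor at $3.9\sigma$ [8], or by $\Delta\chi^2=5.0$ to $14.2$ depending on the atmospheric data used [9]. Third, as we prove in Section 5, the required vacuum does not exist in the region scanned for DM.

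Without DM, the most economical modular lepton models we know have six real parameters. They include the $S_4'$ model of [10] and the modular Littlest Seesaw models, which typically place three moduli at fixed points [11,12]. Non-modular Littlest Seesaw models reach five by fixing a phase [13,14]. These predict $\sin^2\theta_{12}=0.318$, now outside the $2\sigma$ range [8].

Here we present a model that achieves the following:

1. It fixes the modulus and every flavon direction for generic couplings.
2. It reproduces the lepton data with five real parameters and normal ordering.
3. It yields the observed DM abundance in a vacuum that is stable against small soft terms.

Several tools are borrowed. Alignment by orthogonality conditions follows the Littlest Seesaw [13]. Fields coupled linearly to modular forms have been used to stabilize $\tau$ [15] and to align flavons [16]. We impose one more orthogonality condition than the flavons can satisfy on their own, so that the last one fixes $\tau$. The price is a larger flavor sector, with five triplet flavons and sixteen driving singlets.

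Section 2 sets up the formalism. Section 3 defines the model and finds its vacua. Sections 4 and 5 treat the lepton observables and DM, and Section 6 concludes. All model predictions are evaluations of the closed formulas given in the text.

## 2 Modular symmetry

### 2.1 The group $\Gamma_3\cong A_4$ and its modular forms

The modular group acts on the upper half-plane $\mathcal H$ by $\tau\to(a\tau+b)/(c\tau+d)$. On triplets of its quotient $\Gamma_3\cong A_4$, the generators act as

$$
S=\frac13\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix},\qquad T=\mathrm{diag}(1,\omega,\omega^2),\qquad \omega=e^{2\pi i/3}.
$$

We label triplet components by $0,1,2$ and define

$$
\begin{aligned}
{[AB]}_n&=\sum_{i+j\equiv n\ (\mathrm{mod}\ 3)}A_iB_j,\\
A^\sharp&=(A_0^2-A_1A_2,\ A_2^2-A_0A_1,\ A_1^2-A_0A_2),\\
I(A)&=A_0^3+A_1^3+A_2^3-3A_0A_1A_2 .
\end{aligned}\tag{1}
$$

For $n=0,1,2$, the contraction $[AB]_n$ transforms as $\mathbf 1,\mathbf 1',\mathbf 1''$. The only triplet quadratic in $A$ is $A^\sharp$, and the only singlet cubic in $A$ is $I(A)$. With $\hat A_k=A_0+\omega^kA_1+\omega^{2k}A_2$, one has

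$$
\sum_n\omega^{kn}[AB]_n=\hat A_k\hat B_k,\qquad I(A)=\hat A_0\hat A_1\hat A_2 .\tag{2}
$$

The level-3 modular forms of weight 2 make up a single triplet [4],

$$
Y=\left(1+12q+\dots,\ -6q^{1/3}+\dots,\ -18q^{2/3}+\dots\right),\qquad q=e^{2\pi i\tau}.
$$

At weight 4 the only triplet is $Y^\sharp$, and the singlets are

$$
[YY]_0=E_4,\qquad [YY]_1=-12\,\eta^8,\qquad [YY]_2=Y_1^2+2Y_0Y_2=0,\tag{3}
$$

where $E_4$ is the Eisenstein series and $\eta$ the Dedekind function.

We need two consequences of (3). First, $Y_2$ has no zero in $\mathcal H$, because $Y_2=0$ would imply $Y_1=0$ and hence $\eta=0$.

Second, the direction of $Y$ maps the compactified quotient $\mathcal H/\Gamma(3)$ isomorphically onto the conic $Y_1^2+2Y_0Y_2=0$. Indeed, a weight-2 form has two zeros on this curve by the valence formula, and a line meets the conic twice, so the map has degree one. The cusps are the points with $[YY]_1=0$. Since $\Gamma(3)$ acts freely on $\mathcal H$, the direction of $Y$ is also a good local coordinate for $\tau$.

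### 2.2 Modular supersymmetric theories

We work in global $\mathcal N=1$ supersymmetry. A superfield of weight $k$ acquires a factor $(c\tau+d)^{-k}$ along with its $A_4$ transformation. Each superpotential coupling is then a modular form whose weight is the sum of the weights of the fields. As in [4–6], we take the minimal Kähler potential

$$
K=-\Lambda_\tau^2\log(-i\tau+i\bar\tau)+\sum_\Phi(-i\tau+i\bar\tau)^{-k_\Phi}|\Phi|^2 .
$$

This is an assumption, since further terms are allowed and can affect the predictions [17]. We also impose CP, acting as $\tau\to-\bar\tau$. In our basis it makes all coupling constants real [18].

## 3 Rigid dark modular flavon model

The model contains two right-handed neutrinos and five triplet flavons $F\in\{\phi,\chi,\psi,\sigma,\rho\}$. Each flavon has unit charge under its own symmetry $\mathbb Z_3^F$. Table 1 lists the assignments. Quarks have ordinary Yukawa couplings.

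| | $L$ | $E^c_e,E^c_\mu,E^c_\tau$ | $N_1,N_2$ | $H_u$ | $H_d$ | $F$ | $\xi_1,\dots,\xi_5$ |
|---|---|---|---|---|---|---|---|
| $A_4$ | $\mathbf 3$ | $\mathbf 1,\mathbf 1'',\mathbf 1'$ | $\mathbf 1,\mathbf 1''$ | $\mathbf 1$ | $\mathbf 1$ | $\mathbf 3$ | $\mathbf 1$ |
| weight | 0 | 1 | 2 | 0 | $-1$ | 0 | 0 |
| $\mathrm U(1)_R$ | 1 | 1 | 1 | 0 | 0 | 0 | 2 |
| nonzero $\mathbb Z_3$ charges | $\rho:2$ | $\phi:2,\ \rho:1$ | $\rho:1$ | – | – | $F:1$ | – |

*Table 1: Field content, apart from the driving fields $\zeta_i$ defined in the text.*

With cutoff $\Lambda$, the leading lepton superpotential is

$$
\begin{aligned}
W_{\rm CL}&=\frac{H_d}{\Lambda}\left(h_eE^c_e[L\phi]_0+h_\mu E^c_\mu[L\phi]_1+h_\tau E^c_\tau[L\phi]_2\right),\\
W_\nu&=g_1N_1H_u[LY]_0+g_2N_2H_u[LY]_1\\
&\quad+\tfrac12\lambda_0N_1^2[\rho Y^\sharp]_0+\lambda_1N_1N_2[\rho Y^\sharp]_1+\tfrac12\lambda_2N_2^2[\rho Y^\sharp]_2 .
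\end{aligned}\tag{4}
$$

The flavon superpotential is

$$
W_{\rm fl}=\sum_{i=1}^{11}\beta_i\,\zeta_iP_i+\sum_{r=1}^5\xi_r\Big(\sum_F c_{rF}\frac{I(F)}{\Lambda}-\mu_r^2\Big),\tag{5}
$$

where

$$
\begin{aligned}
&P_1=[\phi\phi]_1,\qquad P_2=[\phi\phi]_2,\qquad P_3=[\chi\chi]_1,\qquad P_4=[\chi\chi]_2,\\
&P_5=[\psi\phi]_0,\qquad P_6=[\psi\chi]_2,\qquad P_7=\Lambda[\psi Y]_0,\\
&P_8=[\sigma\chi]_0,\qquad P_9=\Lambda[\sigma Y]_0,\\
&P_{10}=\Lambda[\rho Y^\sharp]_0,\qquad P_{11}=[\rho^\sharp\sigma]_2/\Lambda .
\end{aligned}\tag{6}
$$

Each $\zeta_i$ is a singlet with $R$-charge 2, and with $A_4$ and $\mathbb Z_3$ charges opposite to those of $P_i$. The fields $\zeta_7$ and $\zeta_9$ have weight 2, $\zeta_{10}$ has weight 4, and the others have weight 0.

The $\mathbb Z_3$ symmetries fix the power of each flavon in an operator modulo 3. By the uniqueness statements of Section 2.1, each $\zeta_i$ therefore has exactly one leading coupling. This is why the $\beta_i$ drop out of the vacuum equations. Corrections to the operators in (4) and (5) contain at least three more flavons, and we neglect them.

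We assume only that $\beta_i\neq0$, that the matrix $c$ is invertible, and that no component of $c^{-1}\mu^2$ vanishes. We now show that, at vanishing matter and Higgs fields, **every supersymmetric vacuum with $\tau\in\mathcal H$ is equivalent under the flavor symmetries to**

$$
\begin{gathered}
\phi\propto(1,0,0),\qquad \chi\propto(-1,2,2),\qquad \psi\propto(0,1,2),\qquad \sigma\propto(4,1,1),\\
Y(\tau)\propto(1,4,-8),\qquad \rho\propto(-8,1,4)+z\,(4,-8,1),\qquad z=\frac{7\pm i\sqrt{303}}{22}.
\end{gathered}\tag{7}
$$

*The cubic invariants.* The $F$-terms of the $\xi_r$ set each $I(F)$ to a nonzero constant. In particular, no flavon vanishes.

*The flavons $\phi$ and $\chi$.* By (2), the conditions $P_1=P_2=0$ say that $\hat\phi_k^2$ is independent of $k$. This leaves the four directions $(1,0,0)$ and $(-1,2\omega^k,2\omega^{2k})$. The group $A_4$ permutes them transitively, so we choose $\phi\propto(1,0,0)$. The same four directions are available to $\chi$, and $T$ reduces them to $(1,0,0)$ and $(-1,2,2)$.

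*The flavon $\psi$ and the modulus.* The condition $P_5=0$ gives $\psi_0=0$. Suppose that $\chi\propto(1,0,0)$. Then $P_6=0$ gives $\psi_2=0$, and $P_7=0$ gives $\psi_1Y_2=0$. This is impossible, because neither $\psi$ nor $Y_2$ vanishes.

Hence $\chi\propto(-1,2,2)$, and $P_6\propto2\psi_1-\psi_2$ gives $\psi\propto(0,1,2)$. The condition $P_7=0$ now constrains the modulus: $Y_2=-2Y_1$. In particular $Y_1\ne0$, and (3) gives $Y_1=4Y_0$.

For $Y=Y_0(1,4,-8)$ we have $[YY]_0=-63Y_0^2$ and $[YY]_1=72Y_0^2$. This point of the conic is not a cusp, so it is attained at exactly one $\tau$ modulo $\Gamma(3)$. There

$$
j(\tau)=\frac{E_4^3}{\eta^{24}}=1728\left(\frac78\right)^3=\left(\frac{21}2\right)^3 .\tag{8}
$$

The modulus is thus equivalent to a point on the unit arc, strictly between the fixed points $\omega$ and $i$.

*The flavon $\sigma$.* The conditions $P_8=P_9=0$ read $-\sigma_0+2\sigma_1+2\sigma_2=0$ and $\sigma_0-8\sigma_1+4\sigma_2=0$. Their solution is $\sigma\propto(4,1,1)$.

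*The flavon $\rho$.* We have $Y^\sharp=3Y_0^2(11,20,8)$. The general solution of $P_{10}=0$ is $\rho=b_1(-8,1,4)+b_2(4,-8,1)$, for which

$$
\left([\rho Y^\sharp]_0,\ [\rho Y^\sharp]_1,\ [\rho Y^\sharp]_2\right)=-351\,Y_0^2\,(0,b_1,b_2),\tag{9}
$$

$$
\rho^\sharp=b_1^2\,(60,24,33)-b_1b_2\,(33,60,24)+b_2^2\,(24,33,60).
$$

It follows that

$$
P_{11}\propto\rho^\sharp_0+\rho^\sharp_1+4\rho^\sharp_2=27\left(8b_1^2-7b_1b_2+11b_2^2\right).
$$

The roots $z=b_2/b_1$ are those in (7).

*The magnitudes.* On the five flavon vectors displayed in (7), the invariant $I$ equals $1$, $27$, $9$, $54$ and $-351(1+z^3)$. None vanishes, since $|z|^2=8/11$. Each normalization is therefore fixed up to a cube root of unity, which is a $\mathbb Z_3^F$ transformation.

*The driving fields.* Let $J$ be the $16\times16$ Jacobian of the driving-field $F$-terms with respect to the fifteen flavon components and $\tau$. Take as variables the directions and $\tau$, in the order in which they were solved, followed by the five magnitudes. Then $J$ is block triangular, and each diagonal block is invertible:

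- Near $\phi=(v,0,0)$, one has $(P_1,P_2)\simeq2v(\phi_1,\phi_2)$. The block for $\chi$ is related to this one by $A_4$.
- The directions of $\psi$ and $\sigma$ each obey two independent linear equations.
- The line $Y_2+2Y_1=0$ meets the conic in two distinct points, so the zero in $\tau$ is simple.
- The quadratic for $z$ has simple roots.
- The matrix $c$ is invertible and $I(F)\neq0$.

The remaining $F$-term equations, $J^{\rm T}(\zeta,\xi)=0$, then force all driving fields to vanish. This completes the proof of (7), and shows that the flavor sector has no flat direction.

The two solutions in (7) are exchanged by CP. No flavor transformation relates them, because such transformations multiply $z$ by a power of $\omega$. CP is therefore broken spontaneously, with the calculable phase

$$
\arg z=\pm\gamma,\qquad \cos\gamma=\frac{7}{4\sqrt{22}},\qquad \gamma=68.09^\circ .\tag{10}
$$

## 4 Flavor fit

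With $\langle\phi\rangle=(v,0,0)$, the charged-lepton Yukawa matrix is diagonal, with entries $y_\ell=h_\ell v/\Lambda$. As in [6], these three couplings are fixed by the charged-lepton masses.

In the basis $(e,\mu,\tau)$, the fields $N_1$ and $N_2$ couple to the unit vectors

$$
u=\tfrac19(1,-8,4)^{\rm T},\qquad t=\tfrac19(4,1,-8)^{\rm T}.
$$

By (9), their Majorana matrix has $M_{11}=0$ and $M_{22}/M_{12}=z\lambda_2/\lambda_1$. Up to an overall phase, the seesaw formula gives

$$
M_\nu=m_0\left(u\,t^{\rm T}+t\,u^{\rm T}-2a\,e^{\pm i\gamma}\,u\,u^{\rm T}\right),\tag{11}
$$

where $m_0=81\,|g_1g_2Y_0^2v_u^2/M_{12}|$ and $a=g_1\lambda_2|z|/(2g_2\lambda_1)$ is real. The lepton masses and mixings thus depend only on $y_e$, $y_\mu$, $y_\tau$, $m_0$ and $a$.

The matrix (11) can be diagonalized exactly. We take the upper sign and complete $u$ to an orthonormal basis with

$$
w=\frac{(40,-23,-56)^{\rm T}}{9\sqrt{65}},\qquad n=\frac{(20,8,11)^{\rm T}}{\sqrt{585}} .
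$$

Then $t=-\frac49u+Rw$, with $R=\sqrt{65}/9$. Define $\theta\in(0,\pi/4)$ and $\alpha$ by

$$
\tfrac49+a\,e^{i\gamma}=R\cot2\theta\;e^{i\alpha}.\tag{12}
$$

Direct expansion shows that

$$
\begin{gathered}
M_\nu=-m_0R\,e^{i\alpha}\left(\cot\theta\;p_3p_3^{\rm T}-\tan\theta\;p_2p_2^{\rm T}\right),\\
p_2=\sin\theta\,u+e^{-i\alpha}\cos\theta\,w,\qquad p_3=\cos\theta\,u-e^{-i\alpha}\sin\theta\,w .
\end{gathered}\tag{13}
$$

The orthonormal vectors $n,p_2,p_3$ are the columns of the PMNS matrix $U$, up to phases and complex conjugation. The massless state $n$ is mostly $\nu_e$, so the ordering is normal:

$$
m_1=0,\qquad m_2=m_0R\tan\theta,\qquad m_3=m_0R\cot\theta .
$$

The two mass splittings fix $m_0$ and $\tan^2\theta=m_2/m_3$. Multiplying (12) by $e^{-i\gamma}$ and taking the imaginary part then fixes $\alpha$:

$$
\sin(\gamma-\alpha)=\frac4{\sqrt{65}}\tan2\theta\,\sin\gamma .\tag{14}
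$$

With $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, the entries $|U_{e3}|^2$, $|U_{\mu3}|^2$, $|U_{e1}|^2$ and $|U_{\mu1}|^2$ give

$$
\begin{aligned}
s_{13}^2&=\frac1{81}\left(\cos^2\theta+\frac{320}{13}\sin^2\theta-\frac{40}{\sqrt{65}}\sin2\theta\cos\alpha\right),\\
s_{23}^2c_{13}^2&=\frac1{81}\left(64\cos^2\theta+\frac{529}{65}\sin^2\theta-\frac{184}{\sqrt{65}}\sin2\theta\cos\alpha\right),\\
c_{12}^2c_{13}^2&=\frac{80}{117},\\
\cos\delta&=\frac{64/585-s_{12}^2c_{23}^2-c_{12}^2s_{23}^2s_{13}^2}{2s_{12}c_{12}s_{23}c_{23}s_{13}} .
\end{aligned}\tag{15}
$$

All four mixing observables are therefore functions of $m_2/m_3$ alone.

We use $\Delta m_{21}^2=7.465\times10^{-5}\,\mathrm{eV}^2$ and $\Delta m_{31}^2=2.509\times10^{-3}\,\mathrm{eV}^2$ [8]. These give

$$
\sin^2\theta=0.14711,\qquad \sin2\theta=0.70844,\qquad \sin(\gamma-\alpha)=0.46205 .
$$

Equation (12) has one solution for each sign of $a$. The negative one gives $s_{13}^2=0.05$ and is excluded. The positive one has

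$$
\cos\alpha=0.7596,\qquad a=0.626,\qquad m_0=23.2\ \mathrm{meV},
$$

and leads to Table 2.

| observable | model | best fit | $1\sigma$ range | $2\sigma$ range |
|---|---|---|---|---|
| $\sin^2\theta_{12}$ | 0.3007 | 0.3047 | 0.2993–0.3104 | 0.2940–0.3160 |
| $\sin^2\theta_{13}$ | 0.02228 | 0.02218 | 0.02162–0.02273 | 0.02106–0.02328 |
| $\sin^2\theta_{23}$ | 0.549 | 0.4908 | 0.4703–0.5383 | 0.4557–0.5594 |
| $\delta/\pi$ | 1.330 | 1.186 | 1.052–1.343 | 0.920–1.647 |

*Table 2: Model values and the normal-ordering fit of [8]. The CP-conjugate vacuum has $\delta=0.670\,\pi$.*

Three observables lie within $1\sigma$, and $\theta_{23}$ lies within $2\sigma$. Linear interpolation between the tabulated ranges gives deviations of about $0.7\sigma$, $0.2\sigma$, $1.5\sigma$ and $0.9\sigma$. Neglecting correlations, their squares sum to about $3.7$ for four observables. In the NuFIT 7.0 analysis labeled ATM-IC23 [9], all three angles lie inside the quoted $1\sigma$ ranges, and $\delta=239^\circ$ compares with $(207^{+24}_{-38})^\circ$.

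For the absolute mass scale we find

$$
\sum m_i=58.7\ \mathrm{meV},\qquad m_\beta=8.8\ \mathrm{meV},\qquad m_{\beta\beta}=\frac{2m_0}{81}\left|4-ae^{i\gamma}\right|=2.2\ \mathrm{meV}.\tag{16}
$$

These satisfy the DESI bound $\sum m_i<64$ meV, which assumes $\Lambda$CDM [19], and the whole range of KamLAND-Zen bounds, $m_{\beta\beta}<28$–$122$ meV [20]. The corresponding values in [6] are $100$ meV and $48$ meV.

The neglected effects are small at the benchmark of Section 5, where $v/\Lambda\simeq y_\tau\simeq0.05$. Corrections to (4) and (5) are of relative order $(v/\Lambda)^3\sim10^{-4}$. Renormalization group effects are of order $y_\tau^2\ln(M_{12}/\mathrm{TeV})/16\pi^2\sim4\times10^{-4}$. A direct Weinberg operator requires two powers of $\rho$, and contributes $\langle\rho\rangle^2v_u^2/\Lambda^3\sim0.01$ meV for $\langle\rho\rangle\sim10^{-2}\Lambda$.

We chose the contractions in (6) with the data in view. Table 2 therefore shows what five continuous parameters can do, and is not by itself statistical evidence for the model. Future data provide the test, since the errors on the mass splittings move $s_{13}^2$ by only $10^{-4}$ and $s_{23}^2$ by only $10^{-3}$.

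## 5 DM abundance

### 5.1 Soft masses and the flavor vacuum

A light fermion in the flavor sector implies a shallow direction in the scalar potential, which soft terms can overwhelm. We first show that this happens in [6].

Collect the four flavon components of that model in $\varphi$, and its four driving-field $F$-terms in $Q(\varphi)$. At vanishing slepton fields, the potential used there is

$$
V=|Q(\varphi)|^2+\left|(\partial Q)^{\rm T}\zeta\right|^2+\widetilde m_\phi^2|\varphi|^2 .
$$

Stationarity under rescaling of $\zeta$ makes the middle term vanish, and hence also its gradient.

The fit of [6] requires $|\varphi|=0.15\,\Lambda_\phi$. In the notation of that paper, the couplings obey $\beta_2=4.27\beta_1$, $\beta_3=83.5\beta_1$, $\beta_5=142\beta_4$ and $\beta_6=121\beta_1$. With its Clebsch–Gordan coefficients, every contraction of two triplets has norm at most $\sqrt2|A||B|$.

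Let $\beta=\max(\beta_1,\beta_4)$ and $|\varphi|\le0.2\,\Lambda_\phi$. The linear, quadratic and cubic parts of $Q$ are then bounded by $\beta\Lambda_\phi|\varphi|$ times

$$
1,\qquad \sqrt2\,(4.27)(0.2)<1.21,\qquad 2\,(83.5+142+121)(0.2)^2=27.72 ,
$$

respectively. Hence $|Q|\le30\,\beta\Lambda_\phi|\varphi|$ and $|\varphi\cdot\partial Q|\le87\,\beta\Lambda_\phi|\varphi|$, so that

$$
\frac{d}{ds}V(s\varphi)\Big|_{s=1}\ \ge\ 2|\varphi|^2\left[\widetilde m_\phi^2-(52\,\beta\Lambda_\phi)^2\right].\tag{17}
$$

The scan in [6] has $\beta\le10^{-4}$, $\Lambda_\phi\le1000$ TeV and $\widetilde m_\phi\ge20$ TeV. Thus $52\,\beta\Lambda_\phi\le5.2$ TeV, and the bracket is positive. Throughout that scan, the potential has no stationary point with $0<|\varphi|\le0.2\,\Lambda_\phi$. The hierarchy between a heavy scalar mediator and light DM used there is incompatible with the flavor vacuum.

We therefore keep the scalar light, and obtain the feeble coupling from a large flavor scale.

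### 5.2 The DM candidate

After canonical normalization, the Jacobian $J$ is the mass matrix of sixteen Dirac fermions. Multiply all couplings of $\xi_1$ by a common small factor. This does not move the vacuum. It is also technically natural, because $\xi_1$ decouples when the factor vanishes.

In that limit $J$ has rank 15. Its null vector defines a canonically normalized superfield $X$. It preserves all the conditions $P_i=0$, so it rescales the flavons without changing their directions or $\tau$. We write $\phi_0=v(1+X/f+\dots)$. The scale $f$ is finite for generic $c$, and $f=v$ if $c$ is diagonal.

Below the mass $M$ of the lightest of the other fifteen multiplets, the relevant superpotential is

$$
W_{\rm eff}=m\,\xi_1X+\left(1+\frac Xf\right)\sum_\ell y_\ell\,E^c_\ell H_dL_\ell+\dots\tag{18}
$$

The fermions in $\xi_1$ and $X$ form a Dirac particle $\Psi$ of mass $m$. It is odd under $R$-parity and is stable if it is the lightest superpartner, which we assume. Its couplings to charged leptons are flavor diagonal.

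Now add flavor-sector soft terms of size $\widetilde m$, with $A$-terms proportional to the corresponding superpotential couplings. We expand around the supersymmetric vacuum, as in [21]. Write (5) as $\sum_AD_AZ_Ax_A$, where the $Z_A$ are the normalized driving fields and each $x_A$ has unit gradient at the vacuum. Then $D_A\sim m$ for $\xi_1$, and $D_A\gtrsim M$ otherwise.

Since $J$ is invertible, the $x_A$ are local coordinates. With $\hat Z_A=D_AZ_A$, and up to smooth positive Kähler factors,

$$
V=\sum_AD_A^2|x_A|^2+\hat Z^\dagger G(x)\hat Z+V_{\rm soft},
$$

where $G$ is positive definite and independent of the $D_A$. The stationarity conditions take the form

$$
\hat Z=\mathcal O(\widetilde m\,v),\qquad x_A=\mathcal O\!\left(\widetilde m^2v/D_A^2\right).\tag{19}
$$

For $\widetilde m\ll m$, these equations define a contraction and the Hessian stays positive. A unique nearby minimum therefore exists. The magnitudes of the flavons shift at relative order $\widetilde m^2/m^2$. Their directions and $\tau$ are fixed by heavy driving fields, and shift only at order $\widetilde m^2/M^2$. The results of Section 4 are unaffected.

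The hierarchy need not be large. For diagonal $c$ and a pure soft mass, the light direction has $V=b^2|\phi_0^3-v^3|^2+\widetilde m^2|\phi_0|^2$, with $b=c_{1\phi}/\Lambda$. Stationarity gives $3b^2\phi_0(v^3-\phi_0^3)=\widetilde m^2$, and the fermion mass is $m=3b\phi_0^2$. The two real scalars in $X$ have squared masses $m^2-\widetilde m^2$ and $m^2+3\widetilde m^2$. In this case the local minimum persists as long as $\widetilde m<m$.

### 5.3 Freeze-in

The dimension-five coupling in (18) produces $\Psi$ by ultraviolet freeze-in [22,23], as in non-supersymmetric flavon portals [24]. The $\tau$ lepton dominates, with strength $\kappa=y_\tau/f$.

We assume instantaneous reheating to a temperature $T_R\ll M$, well above the slepton, higgsino and Higgs masses. We take the flavor fields to start at their minimum, with no initial DM. The calculation is at tree level with Maxwell–Boltzmann statistics.

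Each of the two $\mathrm{SU}(2)$ components of the operator has the form $\kappa X\Phi_1\Phi_2\Phi_3$, with distinct superfields. It gives three vertices containing the fermion of $X$, one for each choice of the second fermion. Each vertex allows three production channels:

- In one channel two scalars annihilate, with $|\mathcal M|^2=\kappa^2s$ and cross section $\kappa^2/16\pi$.
- In two channels a fermion scatters off a scalar, with $|\mathcal M|^2=\kappa^2|t|$ and cross section $\kappa^2/32\pi$ each.

Including the conjugate processes, the cross sections sum to $2\cdot2\cdot3\cdot\kappa^2/8\pi=3\kappa^2/2\pi$. Each initial species has density $T^3/\pi^2$, and the Møller velocity averages to one. The production rate per unit volume is therefore

$$
\mathcal C=\frac{3\kappa^2T^6}{2\pi^5}.
$$

Let $\mathsf s=2\pi^2g_*T^3/45$ be the entropy density and $H=\pi\sqrt{g_*/90}\;T^2/M_P$ the Hubble rate, with $M_P=2.435\times10^{18}$ GeV. The yield obeys $d\mathcal Y/dT=-\mathcal C/(\mathsf sHT)$. The right-hand side is constant, so

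$$
\mathcal Y=\frac{405\sqrt{10}}{4\pi^8\,g_*^{3/2}}\;\frac{y_\tau^2M_PT_R}{f^2}.\tag{20}
$$

Using $\Omega h^2=2.74\times10^8\,(m/\mathrm{GeV})\,\mathcal Y$, we obtain

$$
\Omega_\Psi h^2\simeq0.12\left(\frac{m}{100\ \mathrm{GeV}}\right)\left(\frac{T_R}{10\ \mathrm{TeV}}\right)\left(\frac{2.3\times10^{14}\ \mathrm{GeV}}{f/y_\tau}\right)^2\left(\frac{228.75}{g_*}\right)^{3/2}.\tag{21}
$$

The observed value is $\Omega h^2=0.120$ [25]. It corresponds to $\mathcal Y\simeq4\times10^{-12}$ at $m=100$ GeV, so inverse processes are negligible.

As a benchmark, take the reference values in (21), with $\tan\beta=5$, diagonal $c$ and $h_\tau=1$. Then $\Lambda=2.3\times10^{14}$ GeV and $f=v=1.2\times10^{13}$ GeV. The small coupling is $c_{1\phi}=m\Lambda/3v^2\simeq5\times10^{-11}$.

We close with estimates for the other long-lived states. Neglecting final-state masses, (18) gives

$$
\Gamma(X\to\tau^+\tau^-)\simeq\frac{m_\tau^2\,m}{16\pi f^2},\qquad \Gamma(\tilde\tau\to\tau\Psi)\simeq\frac{m_\tau^2\,m_{\tilde\tau}}{16\pi f^2}.
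$$

At the benchmark, the scalars in $X$ live about $15$ s, or twice as long if they mix maximally with $\xi_1$. An $800$ GeV stau, taken as the lightest ordinary superpartner, lives about $2$ s. Both lifetimes are below the roughly $100$ s at which the strongest nucleosynthesis bounds begin [26], although we have not done a dedicated analysis.

The thermal stau yield is about $7\times10^{-14}\,(m_{\tilde\tau}/100\ \mathrm{GeV})$ [27]. Its decay adds roughly $13\%$ to (21), which a $7\%$ increase of $f$ compensates. Soft terms that break $\mathrm U(1)_R$ split $\Psi$ into two Majorana states without changing their total number. Transitions between these states, like scattering in detectors, have rates suppressed by $f^{-4}$.

## 6 Conclusion

We have built a modular $A_4$ model in which one set of driving fields stabilizes the modulus, aligns the flavons, breaks CP and provides DM. The flavon directions, the modulus and the CP phase are independent of all couplings at leading order.

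Compared with [6], the number of flavor parameters drops from eight to five, which is one fewer than in the most economical modular lepton models we know. The ordering is normal, the mixing agrees with current data, and the DM abundance is obtained in a vacuum that survives its soft terms.

The construction has limits. Its discrete assignments were selected to match the data, and it assumes the minimal Kähler potential. It does not explain the charged-lepton hierarchy. The DM abundance depends on $T_R$ and on a small coupling. A supergravity embedding would need flavor-sector soft masses below the DM mass and a gravitino above it.

Although the DM is too weakly coupled for direct detection, the model is easy to falsify. It requires $\cos^2\theta_{12}\cos^2\theta_{13}=80/117$, which JUNO will test at the sub-percent level. Long-baseline experiments will test $\sin^2\theta_{23}=0.549$ and $\cos\delta=-0.51$.
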